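\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\H}{\mathcal H}
\newcommand{\mi}{{\vec i}}
\newcommand{\mj}{{\vec j}}
\newcommand{\ms}{{\vec s}}

\title{Mixing Properties for Four-Cycle Hom-Free Graphs Without the Universal Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\H$ be a finite connected four-cycle hom-free graph and let $X^d_\H$, $d\geq 2$, be the space of graph homomorphisms from $\Z^d$ to $\H$. Chandgotia and Marcus proved that phased strong irreducibility of $X^d_\H$, phased block-gluing of $X^d_\H$ and bipartite-dismantlability of $\H$ are equivalent. We give a short self-contained proof which uses no covers, lifts or height functions. It rests on one local fact: a walk adjacent to a non-backtracking walk contains half of that walk.
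\end{abstract}

\maketitle

\section{Introduction}

Let $\H$ be a finite undirected graph, possibly with self-loops. Label the sites of $\Z^d$ by vertices of $\H$ so that adjacent sites receive adjacent labels. The set $X^d_\H$ of all such labellings is a shift of finite type, called a hom-shift. A triangle gives the proper three-colourings, and an edge with a self-loop at one end gives the hard square shift.

A shift space is strongly irreducible (SI) if any two of its patterns can be placed in a common configuration once they are a fixed distance apart. It is block-gluing if this holds for rectangular patterns. Parity obstructs both properties when $\H$ is bipartite, so Chandgotia and Marcus \cite{CM} introduced phased versions, in which one pattern may be moved by a bounded amount. Their main theorem \cite[Theorem 5.3]{CM} concerns graphs in which every closed walk of length four is degenerate. For such a graph, each phased property holds exactly when the graph folds down to an edge or to a vertex with a self-loop.

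The substantial implication is that phased block-gluing forces the folding. Its proof in \cite{CM} has four stages. Gluing is translated into a bound on the diameter of an auxiliary graph, and the problem is reduced to $d=2$. Walks in the auxiliary graph are lifted to the universal cover of $\H$, by a lifting theorem from \cite{C}. A distance estimate then shows that the cover is finite. Finally, folds of the cover are pushed down to $\H$ by means of deck transformations. Later work develops this topological approach for general graphs, through the square cover \cite{GHO,CGHO1} and through cocycles \cite{CGHO2,CT}.

The proof given here needs none of these stages. If $\H$ does not fold down, then it contains a bi-infinite non-backtracking walk. Write a long piece of this walk along a row of $\Z^d$. Half of the piece must reappear in the next row, a quarter in the row after that, and so on. Hence no row at a bounded distance can belong to a checkerboard.

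Several ingredients come from earlier work. The test of a non-backtracking walk against a checkerboard is that of \cite[Corollary 5.6]{CM}. The idea of following a piece of a fixed walk, which may be roughly halved from one row to the next but not destroyed, is due to Gangloff, Hellouin de Menibus and Oprocha \cite{GHO}. They use it for the lower bound in their example of a graph with logarithmic gluing gap. The rigidity of non-backtracking walks in graphs without four-cycles also appears in Wrochna's tight walks \cite{W} and in \cite[Section 3.2]{FKN}. The passage from folds to gluing is the argument of Brightwell and Winkler \cite{BW}; it is omitted in \cite{CM} and written out below. What this note contributes is the observation that halving holds in every four-cycle hom-free graph, for a very simple reason, and that it replaces all of the covering theory.

Section \ref{section: definitions} fixes the definitions and Section \ref{section: main} contains the whole proof, which invokes no outside result. Section \ref{section: further} discusses the size of the gluing gap.

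\section{Hom-Shifts, Phased Mixing and Folds}\label{section: definitions}

Fix $d\geq 2$. Graphs $\H$ are finite and undirected, may have self-loops, and have no multiple edges. We write $u\sim v$ for adjacency and $N_\H(v)$ for the set of neighbours of $v$; this set contains $v$ when $v$ has a self-loop. As in \cite{CM}, $\H$ is connected and every vertex has a neighbour.

We regard $\Z^d$ as a graph, with standard generators $\vec e_1,\ldots,\vec e_d$. The \emph{hom-shift} $X^d_\H$ is the set of graph homomorphisms $x:\Z^d\to\H$, which are called \emph{configurations}. The shifts act by $\sigma^\mi(x)_\mj:=x_{\mi+\mj}$. A \emph{shape} is a finite non-empty subset of $\Z^d$, and it is \emph{rectangular} if it is a product of intervals. The $l_\infty$ distance between sites or shapes is denoted by $d_\infty$.

The hom-shift is \emph{phased SI} if there are $n\in\N$ and a finite set $S\subset\Z^d$ with the following property. For all $x,y\in X^d_\H$ and all shapes $A,B$ with $d_\infty(A,B)\geq n$, there exist $z\in X^d_\H$ and $\ms\in S$ such that
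\begin{equation}\label{equation: gluing}
z|_A=x|_A\quad\text{and}\quad\sigma^\ms(z)|_B=y|_B.
\end{equation}
It is \emph{phased block-gluing} if the same holds with $A$ and $B$ restricted to rectangular shapes.

If $v\neq v'$ and $N_\H(v)\subset N_\H(v')$, then $v$ \emph{folds} into $v'$, and the induced subgraph $\H\setminus\{v\}$ is a \emph{fold} of $\H$ \cite{NW,BW}. The \emph{folding map} $\phi$ sends $v$ to $v'$ and fixes every other vertex. By definition,
\begin{equation}\label{equation: fold}
u\sim u'\quad\Longrightarrow\quad\phi(u)\sim u'.
\end{equation}
Applying this twice shows that $\phi$ is a homomorphism onto $\H\setminus\{v\}$. In particular the fold is again connected, and each of its vertices has a neighbour. A graph with no folds is \emph{stiff}. A graph is \emph{bipartite-dismantlable} if a sequence of folds, possibly empty, reduces it to a single edge or to a single vertex with a self-loop.

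A \emph{walk} is a finite or bi-infinite sequence of vertices $(p_i)$ with $p_i\sim p_{i+1}$, and a \emph{subwalk} is a block of consecutive terms. A walk is \emph{non-backtracking} if $p_{i-1}\neq p_{i+1}$ whenever both terms are defined. Walks $p$ and $q$ with the same index set are \emph{adjacent} if $p_i\sim q_i$ for all $i$.

\section{Gluing for Four-Cycle Hom-Free Graphs}\label{section: main}

A graph $\H$ is \emph{four-cycle hom-free} if
\begin{equation}\label{equation: square}
u_0\sim u_1\sim u_2\sim u_3\sim u_0\quad\Longrightarrow\quad u_0=u_2\ \text{ or }\ u_1=u_3.
\end{equation}
We begin with the direction that does not need this condition.

\begin{prop}[After Brightwell and Winkler]\label{prop: folds}
If $k$ folds reduce $\H$ to an edge or to a vertex with a self-loop, then $X^d_\H$ is phased SI with $n=2k+1$ and $S=\{\vec 0,\vec e_1\}$.
\end{prop}

\begin{proof}
Call configurations $x,x'$ \emph{linked} if $x_\mi\sim x'_\mj$ for all adjacent sites $\mi,\mj$. This relation is reflexive and symmetric. By \eqref{equation: fold}, composing a configuration with a folding map produces a configuration linked to it.

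Let $x,y\in X^d_\H$, and apply the $k$ folding maps in turn to each of them. The hom-shift of the final graph consists either of one point or of two checkerboards exchanged by $\sigma^{\vec e_1}$. So for some $\ms\in S$ the configurations $x$ and $\sigma^{-\ms}(y)$ have the same final image. This gives a sequence
$$x=z^0,\ z^1,\ \ldots,\ z^{2k}=\sigma^{-\ms}(y)$$
in $X^d_\H$ whose consecutive terms are linked. Given shapes with $d_\infty(A,B)\geq 2k+1$, put
$$z_\mi:=z^{t(\mi)}_\mi,\quad\text{where}\quad t(\mi):=\min\{2k,\ d_\infty(\mi,A)\}.$$
The values of $t$ at adjacent sites differ by at most one, so $z\in X^d_\H$. Since $t=0$ on $A$ and $t=2k$ on $B+\ms$, we get \eqref{equation: gluing}.
\end{proof}

Here is the theorem of Chandgotia and Marcus.

\begin{thm}\label{thm: main}
For $d\geq 2$ and a four-cycle hom-free graph $\H$, each of these conditions implies the other two:
\begin{enumerate}[(a)]
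\item the hom-shift $X^d_\H$ is phased SI;
\item the hom-shift $X^d_\H$ is phased block-gluing;
\item the graph $\H$ is bipartite-dismantlable.
\end{enumerate}
\end{thm}

Proposition \ref{prop: folds} shows that (c) implies (a), and (a) implies (b) by definition. The remaining implication comes from the next lemma.

\begin{lemma}[Halving]\label{lemma: halving}
Let $p=(p_1,\ldots,p_{2\ell})$ and $q=(q_1,\ldots,q_{2\ell})$ be adjacent walks in a four-cycle hom-free graph. If $p$ is non-backtracking, then one of the two halves of $q$ is a subwalk of $p$.
\end{lemma}

\begin{proof}
For $1\leq i<2\ell$, condition \eqref{equation: square} applied to $p_i\sim p_{i+1}\sim q_{i+1}\sim q_i\sim p_i$ gives
$$q_{i+1}=p_i\quad\text{or}\quad q_i=p_{i+1}.$$
Reversing both walks exchanges these alternatives at $i=\ell$, so we may assume that $q_{\ell+1}=p_\ell$. Whenever $q_i=p_{i-1}$ and $i<2\ell$, the second alternative is excluded because $p_{i-1}\neq p_{i+1}$, and therefore $q_{i+1}=p_i$. By induction, $(q_{\ell+1},\ldots,q_{2\ell})=(p_\ell,\ldots,p_{2\ell-1})$.
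\end{proof}

\begin{prop}\label{prop: obstruction}
If a four-cycle hom-free graph $\H$ contains a non-backtracking walk $w=(w_i)_{i\in\Z}$, then $X^d_\H$ is not phased block-gluing.
\end{prop}

\begin{proof}
Suppose that it is phased block-gluing, with distance $n$ and $S\subset[-r,r]^d$. Define $x,y\in X^d_\H$ by
$$x_\mi:=w_{i_1+\cdots+i_d},\qquad y_\mi:=w_{(i_1+\cdots+i_d)\bmod 2}.$$
Let $m:=n+r$ and consider the rows
$$R_t:=\{j\vec e_1+t\vec e_2~:~1\leq j\leq 3\cdot 2^m\},\qquad 0\leq t\leq m.$$
The shapes $A:=R_0$ and $B:=R_m+[-r,r]^d$ are rectangular and at distance $n$, so there are $z\in X^d_\H$ and $\ms\in S$ satisfying \eqref{equation: gluing}. Each $z|_{R_t}$ is a walk, and consecutive rows carry adjacent walks.

We claim that $z|_{R_t}$ contains a subwalk of $w$ with $3\cdot 2^{m-t}$ terms. For $t=0$ this holds because $z|_{R_0}=x|_{R_0}$. To pass from $t$ to $t+1$, apply Lemma \ref{lemma: halving} to that subwalk and the part of $z|_{R_{t+1}}$ directly above it.

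Thus $z|_{R_m}$ contains three consecutive terms $w_{j-1},w_j,w_{j+1}$. But for $\mi\in R_m$ we have $\mi-\ms\in B$, and so $z_\mi=y_{\mi-\ms}$. Hence $z|_{R_m}$ alternates between $w_0$ and $w_1$. This forces $w_{j-1}=w_{j+1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Assume (b), and fold $\H$ until a stiff graph $\H'$ remains. If every vertex of $\H'$ had at least two neighbours in $\H'$, then any edge of $\H'$ could be prolonged forever in both directions without backtracking. Proposition \ref{prop: obstruction} rules this out, since $\H'$ is a subgraph of $\H$.

So $N_{\H'}(v)=\{u\}$ for some vertices $u,v$. The vertex $v$ would fold into any other neighbour of $u$, so stiffness gives $N_{\H'}(u)=\{v\}$. Being connected, $\H'$ is a single edge if $u\neq v$, and a single vertex with a self-loop if $u=v$. This is (c).
\end{proof}

Nothing is lost by assuming that $\H$ is connected. Otherwise all three conditions fail, because each configuration takes its values in one component and a fold never deletes a component.

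The proof also identifies the graphs explicitly. In the absence of self-loops, the following is the form of the theorem announced in the introduction of \cite{CM}.

\begin{corollary}
For a four-cycle hom-free graph $\H$, the conditions of Theorem \ref{thm: main} hold if and only if $\H$ is a tree with at most one self-loop added.
\end{corollary}

\begin{proof}
We have shown that the conditions hold exactly when $\H$ has no bi-infinite non-backtracking walk. A cycle of length at least three provides such a walk. So do two self-loops: go back and forth along a path between them, traversing the loop once at each turn. In a tree with at most one self-loop, a non-backtracking walk uses the loop at most once and otherwise follows simple paths, so it is finite.
\end{proof}

\subsection{Where is the Four-Cycle Hom-Free Condition Used?}\hfill\\

It is used only in Lemma \ref{lemma: halving}, and there in two ways. The square in the middle starts the copying of $p$ by $q$. The other squares continue it, and for this it is enough that $p_i$ be the only common neighbour of $p_{i-1}$ and $p_{i+1}$. The first use cannot be dropped: the graph in \cite[Subsection 5.1]{CM} has a six-cycle with this unique neighbour property, and yet its hom-shift is phased block-gluing.

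\section{Further Directions}\label{section: further}

Read quantitatively, Proposition \ref{prop: obstruction} says that gluing a row of $L$ terms of $w$ to a checkerboard requires a gap of order at least $\log L$. Theorem \ref{thm: main} needs only that this gap be unbounded. Its true order is linear \cite[Subsection 6.3]{CM}; that refinement is not part of the theorem, and halving does not recover it.

For general graphs and $d=2$, the gap is either linear or $O(\log L)$, and the order $\log L$ does occur \cite{GHO}. It is conjectured in the same paper that nothing lies between bounded and logarithmic growth.

\medskip
\noindent\textbf{Question:} Can a halving argument give a logarithmic lower bound on the gap whenever $X^2_\H$ is not phased block-gluing?

\end{document}
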